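\documentclass{article}

\usepackage[ruled,linesnumbered,noend]{algorithm2e}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{natbib}
\usepackage[breaklinks=true]{hyperref}
\usepackage{geometry}

\newtheorem*{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{proposition}{Proposition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\gap}{\mathrm{gap}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\TV}[1]{\left\|#1\right\|_{TV}}

\title{The Orbit Coupling Sampler and the Cost of Maximality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We propose coupling methods with an optimal trade-off between coupling probability and run time. For arbitrary distributions, accessed through samples and a density ratio, we show that coming within $\varepsilon$ of the maximal coupling probability requires a run time whose $s$-th moment is of order $\varepsilon^{1-s}$ if the ratio is normalised, and $\varepsilon^{1-2s}$ if it is not, for every $s\geq1$. Both orders are attained, and for a fixed budget of samples we find the exact worst-case loss. In particular, without normalising constants, $N$ samples on average suffice for a loss of $O(1/N)$, where the guarantee for the ensemble coupled rejection sampler is of order $\sqrt{\log\log N/N}$. The lower bounds rule out a generic maximal coupling with bounded mean and variance of the run time. We then show that such a coupling does exist when the two distributions are related by a map whose iterates can be computed. This extends the reflection-maximal coupling to Gaussians with arbitrary means and covariances: the coupling is exactly maximal and needs at most four density ratio evaluations on average, with geometric tails, in every dimension. Finally, we give a maximal coupling of Gaussians, again with geometric tails, whose mean displacement is at most their $2$-Wasserstein distance.
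\end{abstract}

\section{Introduction}
\label{sec:intro}
A coupling of two distributions $p$ and $q$ is a random pair $(X,Y)$ with $X\sim p$ and $Y\sim q$. Every coupling satisfies $\PP(X\neq Y)\geq\TV{p-q}$, and those achieving equality are called maximal \citep[see, e.g.,][]{Thorisson2000}. Maximal and nearly maximal couplings are the device by which two Markov chains are made to meet in unbiased Markov chain Monte Carlo (MCMC) methods \citep{Glynn2014,Jacob2020}. They are then sampled at every iteration of many parallel chains, so that the tails of their run time matter as much as its mean.

Thorisson's rejection algorithm samples a maximal coupling with two draws on average, but the variance of this number diverges as $p$ approaches $q$. \citet{Gerber2020} control the variance by giving up a fraction of the coupling probability. Both methods need the normalised ratio $q/p$. For Gaussians with a common covariance, the reflection-maximal coupling \citep{Bou2020} is maximal and has a fixed cost. For different covariances, \citet{Dau2023} give a coupling with a fixed cost which is not maximal.

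The coupled rejection sampler of \citet{Corenflos2022} only uses acceptance probabilities, and therefore needs no normalising constants. Their main result (Proposition 4 and its corollary) implies that, with an ensemble of $N$ draws from a common dominating proposal, the coupling probability converges to the maximal one, with a guaranteed loss of order $u\sqrt{\log\log N/N}$. Here $u$ is the larger standard deviation of the two importance weights. They also build a sub-maximal coupling of arbitrary Gaussians, and raise the question of extending the reflection-maximal coupling to this case. More recently, \citet{Phan2025} and \citet{Phan2026} have studied couplings based on ensemble rejection sampling and on Poisson processes, whose guarantees are those of the Poisson matching lemma and fall short of maximality. The closest work to our generic results is that of \citet{Lee2026}, who couples distributions on a countable alphabet from samples alone. He finds the optimal coupling under a hard cap on the number of samples, and sharp rates under a mean budget for power laws. These rates depend on how spread out the distributions are. We will see that an unnormalised density ratio removes this dependence, on any space.

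The first contribution of this article is the optimal trade-off for arbitrary distributions. For a loss of at most $\varepsilon$ in coupling probability, the smallest worst-case cost, counted in draws, is as follows.
\begin{center}
\begin{tabular}{lccc}
\hline
Density ratio & Mean & Moment of order $s\geq1$ & Deterministic bound\\
\hline
normalised & $\Theta(1)$ & $\Theta(\varepsilon^{1-s})$ & $\Theta(\varepsilon^{-1})$\\
unnormalised & $\Theta(\varepsilon^{-1})$ & $\Theta(\varepsilon^{1-2s})$ & $\Theta(\varepsilon^{-2})$\\
\hline
\end{tabular}
\end{center}
The second row is the setting of the coupled rejection sampler, whose guaranteed rate we improve quadratically. It follows from the table that no generic maximal coupling has a run time with bounded mean and variance. The second contribution is the exact minimax loss for a fixed budget. It equals $N^{-1}(1-1/N)^{N-1}$ for $N$ draws and a normalised ratio, and $2^{-2N-1}\binom{2N}{N}$ for $N$ draws from each distribution and an unnormalised ratio. The third contribution is an exactly maximal coupling, with universal geometric tails, for distributions related by an invertible map. It covers all pairs of non-degenerate Gaussians and contains the reflection-maximal coupling as a special case.

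The article is organised as follows. In Section~\ref{sec:budget} we describe the generic method and prove that it is optimal. In Section~\ref{sec:ensemble} we give its fixed-cost ensemble counterpart. In Section~\ref{sec:orbit} we introduce the orbit coupling, which we specialise to Gaussians in Section~\ref{sec:gaussian}. Section~\ref{sec:applications} draws consequences for coupled MCMC. The longer proofs are in the appendices.

\subsection*{Assumptions and Notations}
Distributions live on $\chi=\mathbb{Z}$ or $\chi=\mathbb{R}^d$ and are identified with their densities with respect to the counting or Lebesgue measure. We write $\delta=\TV{p-q}=1-\int\min(p,q)$ and $\ell=q/p\in[0,\infty]$. The loss of a coupling is
\[
\gap=\PP(X\neq Y)-\delta\geq0 .
\]
Logarithms are natural unless a base is shown, and $C$ denotes universal constants. Operation counts refer to exact real arithmetic, in which elementary functions and uniform or normal variates have unit cost, and a spectral decomposition costs $O(d^3)$.

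\section{The budgeted rejection-coupling method}
\label{sec:budget}
We first make precise what a generic method is allowed to do.

\begin{definition}[Coupler]
\label{def:coupler}
A coupler is a randomised procedure that requests independent draws one at a time, choosing adaptively between $p$ and $q$. It observes each draw $x$ together with $h(x)=\kappa\,\ell(x)$. After an almost surely finite number $\tau$ of draws it returns two of them, $X$ and $Y$, possibly the same one. We require $X\sim p$ and $Y\sim q$ for every pair $(p,q)$. The coupler is normalised if it may assume $\kappa=1$, and unnormalised if it must work for every unknown $\kappa\in(0,\infty)$.
\end{definition}

The algorithms of Thorisson and of \citet{Gerber2020} are normalised couplers. The relation to dominating proposals is discussed in Remark~\ref{rem:proposals}. Our method is built on the following ingredient.

\begin{definition}[Labelling rule]
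\label{def:label}
A labelling rule declares a draw shared or unshared, possibly with the help of further independent draws. There must be a function $c\leq\min(p,q)$ such that a draw $x$ is shared with probability $c(x)/p(x)$ if it comes from $p$, and with probability $c(x)/q(x)$ if it comes from $q$. The cost of a labelled draw is the number of draws it uses, itself included.
\end{definition}

Thorisson's algorithm searches for an unshared draw from $q$ until it finds one. Stopping this search early would bias $Y$. Algorithm~\ref{alg:budget} cancels the bias by running the same search in two situations of equal probability.

\begin{algorithm}[!htb]
\caption{Budgeted coupling of $(p,q)$, with integer budget $B\geq0$}
\label{alg:budget}
\DontPrintSemicolon
Sample and label $X\sim p$ and $Y\sim q$\;
\lIf{both are shared}{\Return $(X,X)$}
\lIf{neither is shared}{\Return $(X,Y)$}
\While{this loop has used fewer than $B$ draws}{
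  Sample and label $Z\sim q$\;
  \If{$Z$ is unshared}{
    \Return $(X,X)$ if $X$ is shared, and $(X,Z)$ otherwise\;
  }
}
\Return $(X,Y)$\tcp*{The search has failed}
\end{algorithm}

\begin{proposition}
\label{prop:budget}
Suppose that a labelled draw costs at most $m$ on average and at most $n$ always, and let $\delta_c=1-\int c$. Then Algorithm~\ref{alg:budget} returns a coupling of $p$ and $q$, with
\[
\EE[\tau]\leq4m,\qquad\tau\leq B+3n-1,\qquad\gap\leq\delta_c-\delta+\delta_c(1-\delta_c)\varphi ,
\]
where $\varphi$ is the probability that a search fails. For $B\geq1$ we have $\delta_c\,\varphi\leq m/B$.
\end{proposition}
\begin{proof}
If $\delta_c\in\{0,1\}$, no search is run and the claims are immediate. Otherwise, let $\bar c=c/(1-\delta_c)$ and $\bar q=(q-c)/\delta_c$. Whether the search starts its $k$-th labelled draw depends only on the previous ones. Summing over $k$ shows that $Z$ has law $\bar q$ given success.

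The second output thus has law $\bar c$ in three cases: both draws are shared, only $X$ is shared and the search succeeds, or only $Y$ is shared and the search fails. These cases have total probability
\[
(1-\delta_c)^2+\delta_c(1-\delta_c)(1-\varphi)+\delta_c(1-\delta_c)\varphi=1-\delta_c .
\]
In all other cases it has law $\bar q$, so its marginal law is $q$. The first output is always $X\sim p$. The outputs coincide in the first two cases, which gives the bound on the gap.

By Wald's identity, a search with no budget costs at most $m/\delta_c$ on average. The bound on $\varphi$ is then Markov's inequality. A search is run with probability $2\delta_c(1-\delta_c)$, so that $\EE[\tau]\leq4m$. Finally, the last labelled draw of a search starts after at most $B-1$ draws.
\end{proof}

When $\kappa=1$, we can take $c=\min(p,q)$ and label without further draws. The result cannot be improved.

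\begin{proposition}
\label{prop:normalised}
Let $N\geq2$. With $c=\min(p,q)$ and $B=N-2$, Algorithm~\ref{alg:budget} is a normalised coupler satisfying $\tau\leq N$, $\EE[\tau]\leq4$ and
\[
\gap\leq\delta(1-\delta)^{N-1}\leq\frac1N\left(1-\frac1N\right)^{N-1}.
\]
Conversely, for every normalised coupler with $\tau\leq N$ and every $\delta\in(0,1)$, there is a pair at distance $\delta$ for which $\gap\geq\delta(1-\delta)^{N-1}$.
\end{proposition}
\begin{proof}
The first part is Proposition~\ref{prop:budget} with $m=n=1$, $\delta_c=\delta$ and $\varphi=(1-\delta)^{N-2}$. The converse is proved in Appendix~\ref{app:lower}.
\end{proof}

When $\kappa$ is unknown, $\ell(x)$ cannot be computed. However, comparing $h(x)$ with the values of $h$ at fresh draws produces two events whose probabilities are exactly in the ratio $\ell(x)$. Algorithm~\ref{alg:label} uses them as the steps of a random walk.

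\begin{algorithm}[!htb]
\caption{Unnormalised labelling of a draw $x$ from $p$, with integer parameter $r\geq2$}
\label{alg:label}
\DontPrintSemicolon
\tcp{For a draw from $q$, exchange $p$ and $q$ and replace $h$ by $1/h$.}
\lIf{$h(x)=0$}{\Return unshared}
Set $G=L=0$ and $H=\lceil3\log r\rceil$\;
\For{$t=1,\ldots,r^2$}{
  \eIf{a fair coin shows heads}{
    Sample $Y'\sim q$ and add $1$ to $G$ with probability $\min(1,h(x)/h(Y'))$\;
  }{
    Sample $X'\sim p$ and add $1$ to $L$ with probability $\min(1,h(X')/h(x))$\;
  }
  \lIf{$G-L=1$}{\Return shared}
  \lIf{$L-G\geq r$ or $L-2G\geq H$}{\Return unshared}
}
\Return unshared\;
\end{algorithm}

With only the barrier $L-G\geq r$, the label would be shared with probability $(z+\cdots+z^r)/(1+z+\cdots+z^r)$, where $z=\ell(x)$. This is the generalised Barker acceptance function of \citet{Agrawal2023}, which extends the two-coin algorithm of \citet{Goncalves2017}. Random walks with a height cutoff are also used by \citet{Lee2026}, one for each letter of the alphabet. The time limit and the second barrier make our cost uniform in $(p,q)$.

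\begin{proposition}
\label{prop:unnormalised}
Algorithm~\ref{alg:label} is a labelling rule. With this rule and $B=r^2$, Algorithm~\ref{alg:budget} is an unnormalised coupler satisfying, for all $p$ and $q$,
\[
\gap\leq C/r,\qquad\EE[\tau]\leq Cr,\qquad\tau\leq4r^2+2 .
\]
\end{proposition}
\begin{proof}
The proof, based on the gambler's ruin problem, is given in Appendix~\ref{app:label}.
\end{proof}

We now turn to lower bounds. Let $\nu=1$ for normalised couplers and $\nu=2$ for unnormalised ones.

\begin{proposition}
\label{prop:lower}
Let $0<\varepsilon\leq1/50$. If a coupler has $\gap\leq\varepsilon$ on every pair, then on some pair
\[
\PP\left(\tau>(50\varepsilon)^{-\nu}\right)\geq\varepsilon .
\]
Moreover, no unnormalised coupler is maximal on every pair, whatever its run time.
\end{proposition}
\begin{proof}
See Appendix~\ref{app:lower}.
\end{proof}

\begin{corollary}
For every real $s\geq1$, the infimum of $\sup_{p,q}\EE[\tau^s]$ over couplers with $\gap\leq\varepsilon$ on every pair is $\Theta(\varepsilon^{1-\nu s})$ as $\varepsilon\to0$. The infimum of the deterministic bound on $\tau$ is $\Theta(\varepsilon^{-\nu})$. In particular, a coupler that is maximal on every pair has $\sup_{p,q}\EE[\tau^s]=\infty$ for all $s>1$.
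\end{corollary}
\begin{proof}
Proposition~\ref{prop:lower} gives the lower bounds. For the upper bounds, take $N$ or $r$ of order $1/\varepsilon$ in Propositions~\ref{prop:normalised} and~\ref{prop:unnormalised}, and use $\EE[\tau^s]\leq(\max\tau)^{s-1}\EE[\tau]$.
\end{proof}

For $\nu=1$, the algorithm of \citet{Gerber2020} also attains these moment orders, although its run time is unbounded. The corollary therefore shows that their trade-off is optimal in order. For $\nu=2$ and $s=1$, the lower bound is essentially contained in \citet[Theorem 3]{Lee2026}, whereas the higher moments require a tail bound. Our argument for it follows the principle that a Bernoulli factory with light tails can only simulate smooth functions \citep{Keane1994,Nacu2005,Holtz2011}.

\begin{remark}
\label{rem:proposals}
Suppose, as in \citet{Corenflos2022}, that we have a proposal $\gamma$ and can evaluate the acceptance probabilities $p/(M_p\gamma)$ and $q/(M_q\gamma)$. Their quotient is a valid $h$, and rejection sampling provides draws from $p$ and $q$. Proposition~\ref{prop:unnormalised} then achieves $\gap\leq\varepsilon$ with $O(\max(M_p,M_q)/\varepsilon)$ proposals on average. Conversely, the lower bounds for $\nu=2$ hold up to a constant for methods that use such proposals directly, even when $M_p,M_q\leq9$ (see Appendix~\ref{app:lower}).
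\end{remark}

\section{The ensemble coupling method}
\label{sec:ensemble}
On parallel hardware it is convenient to make all the draws at once. In Algorithm~\ref{alg:ensemble}, we pool $N$ draws from each distribution and forget which came from where. The conditional law of their origins does not involve $\kappa$, so that no accept-reject correction is needed.

\begin{algorithm}[!htb]
\caption{Pooled ensemble coupling of $(p,q)$}
\label{alg:ensemble}
\DontPrintSemicolon
Sample $N$ draws from $p$ and $N$ from $q$, and shuffle them into $Z_1,\ldots,Z_{2N}$\;
Set $t_i=h(Z_i)/(1+h(Z_i))$, with $t_i=1$ if $h(Z_i)=\infty$\;
Let $\pi_i$ be the probability that $i\in S$, when $S\subset\{1,\ldots,2N\}$ has size $N$ and law proportional to $\prod_{j\in S}t_j\prod_{j\notin S}(1-t_j)$\;
Sample $(I,J)$ from a maximal coupling of the probability vectors $((1-\pi_i)/N)_i$ and $(\pi_i/N)_i$\;
\Return $(Z_I,Z_J)$\;
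\end{algorithm}

The $\pi_i$ are inclusion probabilities of conditional Bernoulli sampling \citep{Chen1994}. They can be computed in $O(N^2)$ operations from the prefix and suffix products of the polynomials $1-t_j+t_jw$.

\begin{proposition}
\label{prop:ensemble}
Algorithm~\ref{alg:ensemble} is an unnormalised coupler. If $S_p$ and $S_q$ are independent binomial variables with parameters $(N,\delta)$, then
\begin{equation}
\label{eq:ensemble}
\gap\leq\frac{\EE|S_p-S_q|}{2N}\leq\frac{1}{2^{2N+1}}\binom{2N}{N}\leq\frac{1}{2\sqrt{\pi N}} ,
\end{equation}
and the second inequality is an equality at $\delta=1/2$. Conversely, for every $\delta\in(0,1)$, every unnormalised coupler using at most $N$ draws from each distribution has $\gap\geq\EE|S_p-S_q|/(2N)$ on some pair at distance $\delta$. Finally, Algorithm~\ref{alg:ensemble} also satisfies
\begin{equation}
\label{eq:adaptive}
\gap\leq\sqrt{\Delta/N},\qquad\Delta=\frac12\int\frac{(p-q)^2}{p+q}.
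\end{equation}
\end{proposition}
\begin{proof}
See Appendix~\ref{app:ensemble}. The converse uses the completeness argument of \citet[Theorem 1]{Lee2026}. The upper bound uses a reduction to three-point distributions of the kind introduced for shuffled data by \citet{Feldman2021}.
\end{proof}

\begin{remark}
For any common proposal $\gamma$, let $u$ be the larger of the standard deviations of $p/\gamma$ and $q/\gamma$ under $\gamma$. The triangle inequality for the Hellinger distance gives $\Delta\leq\int(\sqrt p-\sqrt q)^2\leq4u^2$. Hence $\gap\leq2u/\sqrt N$ for every $N$, with no iterated logarithm, while \eqref{eq:ensemble} does not depend on $u$ at all. Note that $N$ here counts draws from the targets rather than proposals.
\end{remark}

\section{The orbit coupling method}
\label{sec:orbit}
Proposition~\ref{prop:lower} shows that maximality with light tails needs more than samples and ratios. We now suppose that $\chi=\mathbb{R}^d$ and that we know a $C^1$ diffeomorphism $T$ such that $T_\#p=q$, meaning that $TX\sim q$ when $X\sim p$. For $k\in\mathbb{Z}$, let
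\[
w_k(x)=p(T^kx)\,|\det DT^k(x)| ,
\]
so that $w_0=p$ and $w_{-1}=q$. Given $X\sim p$ and an independent uniform variable $U$ on $(0,1)$, define
\begin{equation}
\label{eq:sigma}
\sigma(k)=\one\{w_k(X)>U\,p(X)\}.
\end{equation}
Evaluating $\sigma$ only requires $p$ up to a constant. We have $\sigma(0)=1$, and $\sigma(-1)=1$ is the usual test for setting $Y=X$.

Call $k$ an entry if $(\sigma(k-1),\sigma(k))=(0,1)$, and an exit if this pair is $(1,0)$. When the test fails, $0$ is an entry. The idea is to pair entries with exits in a shift-invariant and one-to-one way, and to return $T^kX$ for the exit $k$ paired with $0$. Algorithm~\ref{alg:orbit} does so with a logarithmic number of evaluations, however irregular the sequence $\sigma$ is.

\begin{algorithm}[!htb]
\caption{Orbit coupling of $p$ and $q=T_\#p$}
\label{alg:orbit}
\DontPrintSemicolon
Sample $X\sim p$ and $U$, and define $\sigma$ by \eqref{eq:sigma}\;
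\lIf{$\sigma(-1)=1$}{\Return $(X,X)$}
Set $(a,b)=(-1,0)$\;
\While(\tcp*[f]{Doubling}){$\sigma(a)=0$}{
  Set $n=b-a$\;
  \eIf{a fair coin shows heads}{
    Set $(a,b)=(a-n,b)$ if $\sigma(a-n)=0$, and $(a,b)=(a-n,a)$ otherwise\;
  }{
    Set $(a,b)=(a,b+n)$ if $\sigma(b+n)=1$, and $(a,b)=(b,b+n)$ otherwise\;
  }
}
\While(\tcp*[f]{Bisection}){$b-a>1$}{
  Set $k=(a+b)/2$, then $a=k$ if $\sigma(k)=1$, and $b=k$ otherwise\;
}
\Return $(X,T^bX)$\;
\end{algorithm}

The random doubling is borrowed from slice sampling \citep{Neal2003}, and shift-invariant matchings are used to build couplings by \citet{Holroyd2005}. We have not found this combination of doubling and bisection used for maximal couplings before.

Let $J$ be the number of doubling steps, and let $\tau$ now be the number of points at which $\sigma$ is evaluated.

\begin{proposition}
\label{prop:orbit}
Algorithm~\ref{alg:orbit} terminates almost surely and returns a maximal coupling of $p$ and $q$. We have $\tau=\max(1,2J)$ and, for all integers $j\geq0$,
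\begin{equation}
\label{eq:tail}
\PP(J>j)=2^{-j}\TV{p-(T^{2^j})_\#p}\leq\min(\delta,2^{-j}).
\end{equation}
In particular $\EE[\tau]\leq4$ and $\EE[\tau^2]\leq24$, and every moment of $\tau-1$ tends to $0$ with $\delta$.
\end{proposition}
\begin{proof}
See Appendix~\ref{app:orbit}.
\end{proof}

\begin{remark}
If $T$ is an involution, $\sigma$ has period two, so that $J\leq1$ and the output is $(X,X)$ or $(X,TX)$. For Gaussians with a common covariance, let $T$ be the reflection that exchanges the two means in whitened coordinates. Algorithm~\ref{alg:orbit} is then the reflection-maximal coupling of \citet{Bou2020}.
\end{remark}

\section{The multidimensional Gaussian case}
\label{sec:gaussian}
Let $p=\mathcal N(\mu_p,\Sigma_p)$ and $q=\mathcal N(\mu_q,\Sigma_q)$, with positive definite covariances. A Cholesky and a spectral decomposition give affine coordinates in which $p=\mathcal N(0,I)$ and $q=\mathcal N(m,\Lambda^2)$, with $\Lambda=\mathrm{diag}(\lambda_1,\ldots,\lambda_d)$ and $\lambda_i>0$. In these coordinates, the map $T_0x=\Lambda x+m$ sends $p$ to $q$, and
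\begin{equation}
\label{eq:iterates}
(T_0^kx)_i=\lambda_i^kx_i+m_i\frac{\lambda_i^k-1}{\lambda_i-1},\qquad
\log w_k(x)=-\frac12\|T_0^kx\|^2+k\sum_{i=1}^d\log\lambda_i+\text{constant},
\end{equation}
where the fraction is read as $k$ when $\lambda_i=1$.

\begin{proposition}
\label{prop:gaussian}
For any two non-degenerate Gaussians, Algorithm~\ref{alg:orbit} with $T=T_0$ returns a maximal coupling. Apart from the $O(d^3)$ change of coordinates, it uses $O(d(1+J))$ operations, where $\PP(J>j)\leq\min(\delta,2^{-j})$. The constants do not depend on the dimension, the means or the covariances.
\end{proposition}
\begin{proof}
By \eqref{eq:iterates}, each evaluation of $\sigma$ costs $O(d)$. Apply Proposition~\ref{prop:orbit}.
\end{proof}

The same proof applies to two members of any elliptical location-scale family, such as Student distributions with the same degrees of freedom.

The reflection-maximal coupling has a second useful property: on average, it keeps $X$ and $Y$ as close as common random numbers do. To retain this property, we pair the entry $0$ with the first exit that follows it. Set
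\[
K=0\ \text{ if }\sigma(-1)=1,\qquad K=\min\{k\geq1:\sigma(k)=0\}\ \text{ otherwise}.
\]
This is a first-return construction in the manner of \citet{Kac1947}. Computing $K$ step by step can take a time of order $1/\delta$, but for Gaussians it can be done much faster. Besides $T_0$, we consider the optimal transport map $T_W$ for the squared Euclidean cost. It is affine with a symmetric positive definite linear part, and $\EE\|X-T_WX\|^2=W_2(p,q)^2$ \citep{Dowson1982}.

\begin{proposition}
\label{prop:exit}
Let $p$ and $q$ be non-degenerate Gaussians, let $T$ be $T_0$ or $T_W$, and set $Y=T^KX$.
\begin{enumerate}
\item[(i)] The pair $(X,Y)$ is a maximal coupling, and $\EE[\mathsf d(X,Y)]\leq\EE[\mathsf d(X,TX)]$ for every measurable metric $\mathsf d$. In particular, $\EE\|X-Y\|\leq W_2(p,q)$ when $T=T_W$.
\item[(ii)] Let $J'=\log_2(1+K)$. Then $\PP(J'>j)\leq2^{-j}$ for all integers $j\geq0$. The output can be computed in $O(d^3(1+J'))$ operations for $T_0$, and $O(d^6(1+J'))$ for $T_W$.
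\item[(iii)] If $\mu_p=\mu_q$ or $\Sigma_p=\Sigma_q$, and $T=T_0$, then Algorithm~\ref{alg:orbit} itself returns $(X,T^KX)$.
\end{enumerate}
\end{proposition}
\begin{proof}
See Appendix~\ref{app:exit}.
\end{proof}

\section{Applications}
\label{sec:applications}
We give two consequences for the MCMC examples of \citet{Corenflos2022}. Both are analytical, and we report no numerical experiments.

\subsection{Coupled Gibbs sampling}
In their Gibbs sampler, the two conditionals to be coupled are $\mathcal N(0,s_p^2I)$ and $\mathcal N(0,s_q^2I)$. We can take $T_0x=(s_q/s_p)x$, which needs no decomposition. By Propositions~\ref{prop:gaussian} and~\ref{prop:exit}, Algorithm~\ref{alg:orbit} is then maximal, costs $O(d)$ on average, and satisfies $\EE\|X-Y\|\leq|s_p-s_q|\sqrt d$. If $M$ such couplings run in parallel, a union bound shows that the largest number of doubling steps has mean at most $\lceil\log_2M\rceil+2$.

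\subsection{Coupled manifold Markov chain Monte Carlo}
Manifold Langevin proposals have state-dependent covariances, which differ slightly in many directions when the two chains are close. As a model case, let $d$ be even and $\eta=d^{-3/4}$. Take equal means, $\Sigma_p=I$, and a diagonal $\Sigma_q$ with half of its entries equal to $1+\eta$ and half equal to $1/(1+\eta)$. Pinsker's inequality gives $\delta\leq d^{-1/4}/\sqrt8$, which tends to zero. Yet the optimal dominating covariance of \citet{Corenflos2022} gives
\[
M_p=M_q=(1+\eta)^{d/4}\geq\exp(d^{1/4}/8),
\]
and their single-proposal sampler needs at least $M_p/2$ steps on average. For the same pair, the mean number of evaluations in Algorithm~\ref{alg:orbit} tends to one.

\section{Conclusion and discussion}
\label{sec:discussion}
We have determined the cost of approaching a maximal coupling from samples and density ratios, up to constants for all moments of the run time, and exactly for a fixed budget. In this model, maximality is incompatible with bounded mean and variance, and it is out of reach altogether when the normalising constants are unknown. A map between the two distributions with computable iterates removes both obstructions, and in particular yields a maximal coupling with geometric tails for every pair of non-degenerate Gaussians.

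Some questions remain. We have not found the best constants in the moment bounds. Our Gaussian couplings have geometric tails rather than a deterministic cost, and we do not know whether a fixed number of elementary operations can suffice for different covariances. Finally, the root isolation behind Proposition~\ref{prop:exit}(ii) is a result in exact arithmetic, and we make no claim about its numerical stability. It would be useful to obtain the same displacement bound at the cost of Algorithm~\ref{alg:orbit} when both the means and the covariances differ.

\appendix

\section{Proof of Proposition~\ref{prop:unnormalised}}
\label{app:label}
Write $\rho=1-\delta$. If $\rho=0$, every draw is declared unshared at once and there is nothing to prove. Assume $\rho>0$, fix $x$ with $z=\ell(x)\in(0,\infty)$, and set
\[
a=\int\min(q,zp),\qquad b=\int\min(p,q/z)=a/z .
\]
If $x$ is a draw from $p$, each round increments $G$ with probability $a/2$ and $L$ with probability $b/2$. If $x$ is a draw from $q$, these probabilities are exchanged. Note that $a\geq\rho$ when $z\geq1$ and $b\geq\rho$ when $z\leq1$, so that $a+b\geq\rho$.

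\paragraph{The labelling property.}
Let $s(a,b)$ be the probability of the label shared for a draw from $p$. For a draw from $q$ it is $s(b,a)$. Every path of $(G,L)$ that ends with this label has $G=L+1$. Exchanging $a$ and $b$ therefore divides its probability by $a/b=z$, and $s(a,b)=z\,s(b,a)$. Hence
\[
c(x):=p(x)s(a,b)=q(x)s(b,a)=\min(p(x),q(x))\;s\big(\max(a,b),\min(a,b)\big).
\]
Setting $c(x)=0$ when $z\in\{0,\infty\}$, we obtain Definition~\ref{def:label}.

\paragraph{The exit time.}
Consider the walk $G-L$, stopped only when it reaches $1$ or $-r$. By the gambler's ruin formula, it reaches $-r$ first with probability $1/Q$, where $Q=1+z+\cdots+z^r$. By Wald's identity, and by continuity at $z=1$, its mean number of non-zero steps is
\[
\sum_{k=1}^r\frac{(1+z)(1+z+\cdots+z^{k-1})}{Q}\leq2r .
\]
Each non-zero step takes $2/(a+b)$ rounds on average, so the mean exit time is at most $4r/\rho$.

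\paragraph{The loss.}
By the last expression for $c$, it is enough to bound $1-s(a,b)$ when $a\geq b$. The label can be unshared for three reasons. First, the walk reaches $-r$, which has probability at most $1/(r+1)$. Second, $L-2G$ reaches $H$. Since $\frac12\cdot\frac32+\frac12\cdot\frac49<1$, the process $(3/2)^{L-2G}$ is a supermartingale, and this has probability at most $(2/3)^H\leq1/r$. Third, the exit time exceeds $r^2$, which has probability at most $4/(\rho r)$. Therefore
\[
\delta_c-\delta=\int\big(\min(p,q)-c\big)\leq\rho\left(\frac2r+\frac4{\rho r}\right)\leq\frac6r .
\]

\paragraph{The cost.}
By symmetry, consider a draw $X\sim p$. On $\{\ell\geq1/4\}$ we have $p\leq4\min(p,q)$. This set thus has probability at most $4\rho$ and contributes at most $16r$ to the mean number of rounds.

If $0<z<1/4$, the process $L-2G$ has drift $b/2-a\geq b/4$ and upward jumps of size one. It reaches $H$ within $4H/b$ rounds on average. Moreover $b\geq\PP(\ell(X')\geq z)$ for $X'\sim p$, so that, as a function of $X$, $b$ is at most $t$ with probability at most $t$. The contribution of this region is hence at most
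\[
\int_0^{r^2}\min\left(1,\frac{4H}{t}\right)\mathrm{d}t\leq4H(1+2\log r).
\]
We can thus apply Proposition~\ref{prop:budget} with $m=1+16r+4H(1+2\log r)\leq Cr$, $n=r^2+1$ and $B=r^2$. This gives $\gap\leq6/r+m/r^2$ and the two bounds on $\tau$.\qed

\section{Proofs of the lower bounds}
\label{app:lower}
For $\alpha,\beta\in(0,1)$, consider the distributions on $(-1,0,1)$ given by
\[
p_\alpha=(\alpha,1-\alpha,0),\qquad q_\beta=(0,1-\beta,\beta).
\]
On $\mathbb{R}^d$, replace the three points by uniform laws on three disjoint cubes. The position within a cube is then only additional randomness, and the arguments are unchanged.

The function $h=(0,1,\infty)$ is a valid unnormalised ratio for all $(\alpha,\beta)$, and is the normalised ratio when $\alpha=\beta$. We have $\delta=\max(\alpha,\beta)$. Let $E=\{X=-1,\,Y\neq1\}$. The events $E$ and $\{Y=1\}$ are disjoint, and both imply $X\neq Y$. Hence every coupling satisfies
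\begin{equation}
\label{eq:E}
\alpha-\beta\leq\PP(E)\leq\max(\alpha-\beta,0)+\gap .
\end{equation}

\paragraph{Normalised couplers.}
Take $\alpha=\beta=\delta$. We can generate the draws from independent Bernoulli$(\delta)$ coins: the $t$-th draw is non-zero if the $t$-th coin equals one, whichever distribution is requested. Given the coins, the behaviour of the coupler does not depend on $\delta$. An event determined by the time $n$ thus has probability $\sum_ke_k\delta^k(1-\delta)^{n-k}$. Here $e_k\geq0$ does not depend on $\delta$, and the $k$-th term accounts for sequences with $k$ ones.

If $\tau\leq N$, apply this with $n=N$ to the event $\{X=-1\}$, whose probability is $\delta$ for all $\delta$. Letting $\delta\to0$ gives $e_0=0$ and $e_1=1$. When there is a single one among the coins, $X=-1$ excludes $Y=1$, because the outputs are among the draws. So $\gap\geq\PP(E)\geq\delta(1-\delta)^{N-1}$, which is the converse in Proposition~\ref{prop:normalised}.

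For Proposition~\ref{prop:lower}, let $n=\lfloor1/(50\varepsilon)\rfloor\geq1$, $\delta=4\varepsilon$ and $\delta_0=1/(n+1)$, so that $\delta_0\geq25\varepsilon$. The event $F=\{X=-1,\,Y=1,\,\tau\leq n\}$ has $e_0=e_1=0$. Using $(1-\delta_0)^n\geq1/\mathrm e$ and $\PP_{\delta_0}(F)\leq\delta_0$,
\[
\PP_\delta(F)\leq\sum_{k\geq2}e_k\delta^k\leq\mathrm e\,\frac{\delta^2}{\delta_0^2}\,\PP_{\delta_0}(F)\leq\frac{\mathrm e\,\delta^2}{\delta_0}\leq\frac{16\,\mathrm e}{25}\,\varepsilon<2\varepsilon .
\]
By \eqref{eq:E}, $\PP_\delta(X=-1,Y=1)\geq\delta-\varepsilon=3\varepsilon$. Hence $\PP_\delta(\tau>n)\geq\varepsilon$.

\paragraph{Unnormalised couplers.}
For $\theta\in\mathbb R$, take $\alpha=\mathrm e^\theta/(2\cosh\theta)$ and $\beta=1-\alpha$, so that $\alpha-\beta=\tanh\theta$. Let $\xi_1,\xi_2,\ldots$ be independent signs with $\PP_\theta(\xi_t=1)=\alpha$. If the $t$-th draw is from $p$, it equals $-1$ when $\xi_t=1$ and $0$ otherwise. If it is from $q$, it equals $0$ when $\xi_t=1$ and $1$ otherwise. With $F=E\cap\{\tau\leq n\}$ and $S=\xi_1+\cdots+\xi_n$, we get
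\begin{equation}
\label{eq:tilt}
A(\theta):=\PP_\theta(F)=(\cosh\theta)^{-n}\,\EE_0\big[\one_F\,\mathrm e^{\theta S}\big].
\end{equation}
If the coupler were maximal on every pair, \eqref{eq:E} would give $A(0)=0$, and then $A(\theta)=0$ for all $\theta$ and $n$. As $\tau$ is almost surely finite, this contradicts $\PP_\theta(E)\geq\tanh\theta$ for $\theta>0$.

Now let $n=\lfloor(50\varepsilon)^{-2}\rfloor\geq1$, $\theta=4\varepsilon$ and $\vartheta=n^{-1/2}\geq\theta$. Comparing power series shows that $\cosh(\theta S)\leq1+(\theta/\vartheta)^2\cosh(\vartheta S)$. By \eqref{eq:tilt},
\[
A(\theta)\leq2\,\EE_0[\one_F\cosh(\theta S)]\leq2A(0)+\frac{\theta^2}{\vartheta^2}(\cosh\vartheta)^n\big(A(\vartheta)+A(-\vartheta)\big).
\]
By \eqref{eq:E}, $A(0)\leq\varepsilon$ and $A(\vartheta)+A(-\vartheta)\leq\vartheta+2\varepsilon$. Also $(\cosh\vartheta)^n\leq\sqrt{\mathrm e}$. Thus
\[
A(\theta)\leq2\varepsilon+16\sqrt{\mathrm e}\,\varepsilon^2(\sqrt n+2\varepsilon n)\leq2.6\,\varepsilon .
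\]
On the other hand, $\PP_\theta(E)\geq\tanh(4\varepsilon)\geq3.9\,\varepsilon$. Hence $\PP_\theta(\tau>n)\geq\varepsilon$.\qed

\paragraph{Dominating proposals.}
With $\beta=1-\alpha$, the proposal $\gamma=(\alpha^2,2\alpha\beta,\beta^2)$ yields $p_\alpha$ and $q_\beta$ under the acceptance probabilities $(1,\frac12,0)$ and $(0,\frac12,1)$, which do not depend on $\theta$. A draw from $\gamma$ is a function of two of the signs $\xi_t$. The proof above therefore applies with each proposal counted as two draws. It only needs $|\theta|\leq1$, for which $M_p=1/\alpha$ and $M_q=1/\beta$ are at most $1+\mathrm e^2<9$. This proves the last claim of Remark~\ref{rem:proposals}.

\section{Proof of Proposition~\ref{prop:ensemble}}
\label{app:ensemble}
\paragraph{Marginals.}
Let $S$ be the set of positions of the draws from $q$. Given $Z=(Z_1,\ldots,Z_{2N})$, its law is proportional to $\prod_{j\in S}q(Z_j)\prod_{j\notin S}p(Z_j)$. Since $|S|=N$, this is the law used in the algorithm, and $\pi_i=\PP(i\in S\mid Z)$. So $Z_J$ has the law of $Z_i$ for a uniform $i\in S$, which is $q$. Likewise $Z_I\sim p$.

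\paragraph{Reduction to three points.}
Let $\Pi_p$ be the law of a shuffle of $N$ draws from $p$ and $N-1$ from $q$, and define $\Pi_q$ symmetrically. On $\{1\notin S\}$ the vector $Z$ has density $\frac12\,p\otimes\Pi_q$, and on $\{1\in S\}$ it has density $\frac12\,q\otimes\Pi_p$. By exchangeability,
\begin{equation}
\label{eq:IJ}
\PP(X\neq Y)\leq\PP(I\neq J)=\EE|1-2\pi_1|=\TV{p\otimes\Pi_q-q\otimes\Pi_p}.
\end{equation}
If $\delta\in\{0,1\}$, the right-hand side equals $\delta$. Otherwise, consider the Markov kernel that sends $-1$, $0$ and $1$ to the normalised versions of $(p-q)_+$, $\min(p,q)$ and $(q-p)_+$. It maps the pair $(p_\delta,q_\delta)$ of Appendix~\ref{app:lower} to $(p,q)$. Applying it to each coordinate cannot increase total variation, so the right-hand side of \eqref{eq:IJ} is at most its value for $(p_\delta,q_\delta)$.

For that pair, let $S_p$ and $S_q$ count the draws equal to $-1$ and to $1$. These draws have $\pi_i=0$ and $\pi_i=1$, respectively. The others have $\pi_i=(N-S_q)/(2N-S_p-S_q)$. Hence $\sum_i\min(\pi_i,1-\pi_i)=N-\max(S_p,S_q)$, and
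\[
\PP(I\neq J)=\frac{\EE[\max(S_p,S_q)]}{N}=\delta+\frac{\EE|S_p-S_q|}{2N}.
\]
The difference $S_p-S_q$ is a simple random walk run for a binomial number of steps, with parameters $(N,2\delta(1-\delta))$. The absolute value of the walk is a submartingale, so $\EE|S_p-S_q|$ is largest at $\delta=1/2$. There $S_p-S_q+N$ is binomial with parameters $(2N,1/2)$, and its mean absolute deviation is $N4^{-N}\binom{2N}{N}$. With $\binom{2N}{N}\leq4^N/\sqrt{\pi N}$, this proves \eqref{eq:ensemble}.

\paragraph{The converse.}
Run any unnormalised coupler on $(p_\alpha,q_\beta)$, and complete its draws to $N$ from each distribution. The pair $(S_p,S_q)$ is sufficient and complete for $(\alpha,\beta)$. The statistic $\PP(X=-1\mid S_p,S_q)$ has mean $\alpha$ for all $(\alpha,\beta)$, so it equals $S_p/N$. Likewise $\PP(Y=1\mid S_p,S_q)=S_q/N$. Each of these two events implies $X\neq Y$, and so $\PP(X\neq Y)\geq\EE[\max(S_p,S_q)]/N$. Take $\alpha=\beta=\delta$.

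\paragraph{The bound \eqref{eq:adaptive}.}
Let $D=\TV{\Pi_q-\Pi_p}$. The overlap of two product measures is at least the product of the overlaps, so \eqref{eq:IJ} gives $\gap\leq(1-\delta)D$. Choose a symmetric function $F$ of $2N-1$ arguments, with values in $[0,1]$, such that $D=\int F\,(\Pi_q-\Pi_p)$. Let $g(x)$ be the mean of $F$ at $x$, $N-1$ draws from $p$ and $N-1$ draws from $q$. Then $D=\int g\,(q-p)$.

Evaluate $F$ at $N$ draws from $q$ and $N-1$ from $p$. Its conditional expectation given any one of the draws from $q$ is $g$ at that draw, and these $N$ variables are independent. Bessel's inequality gives $N\,\VV_q[g]\leq\VV[F]\leq1/4$. Symmetrically, $N\,\VV_p[g]\leq1/4$. Let $g_0$ be the midpoint of $\int gp$ and $\int gq$. By the Cauchy--Schwarz inequality,
\[
D^2\leq2\Delta\int(g-g_0)^2(p+q)\leq2\Delta\left(\frac1{2N}+\frac{D^2}{2}\right),
\]
that is, $(1-\Delta)D^2\leq\Delta/N$. Since $\Delta\leq\delta$, we have $(1-\delta)^2\leq1-\Delta$, and \eqref{eq:adaptive} follows.\qed

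\section{Proof of Proposition~\ref{prop:orbit}}
\label{app:orbit}
\paragraph{The lifted map.}
On $\mathbb R^d\times(0,\infty)$, define
\[
\GG=\{(x,v):v<p(x)\},\qquad\Phi(x,v)=\big(Tx,\;v/|\det DT(x)|\big).
\]
The bijection $\Phi$ preserves the Lebesgue measure, and $\Phi^k\GG$ is the region under the graph of the density $(T^k)_\#p$. In particular $\Leb(\GG\setminus\Phi\GG)=\Leb(\Phi\GG\setminus\GG)=\delta$.

For any point $y$, let $\sigma_y(k)=\one\{\Phi^ky\in\GG\}$, so that $\sigma_{\Phi^iy}(k)=\sigma_y(i+k)$. The point $z=(X,Up(X))$ is uniform on $\GG$, and $\sigma=\sigma_z$. The integer $0$ is an entry for $y$ exactly when $y\in\GG\setminus\Phi\GG$, and an exit exactly when $y\in\Phi\GG\setminus\GG$.

\paragraph{Representatives.}
Consider a block $[a,b]$ with integer ends whose length is a power of two, and suppose that $\sigma_y(a)\neq\sigma_y(b)$. If its length exceeds one, exactly one of its two halves has different values at its ends. Repeating this choice leads to a unit block $[k-1,k]$, and we say that $k$ represents $[a,b]$. The representative is an entry if $\sigma_y(a)=0$ and an exit otherwise. The bisection loop of the algorithm computes a representative.

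Extending the current block to the left on heads and to the right on tails, the fair coins define nested blocks $I_0=[-1,0]\subset I_1\subset\cdots$. The block $I_j$ is uniform among the $2^j$ blocks $[-i,2^j-i]$, $1\leq i\leq2^j$, and determines the previous ones. By induction, $J>j$ if and only if $0$ is an entry that represents $I_j$.

\paragraph{The run time.}
Let $n=2^j$. The change of variables $y=\Phi^{-i}z$ gives
\begin{align*}
\PP(J>j)&=\frac1n\sum_{i=1}^n\Leb\{z:0\text{ is an entry representing }[-i,n-i]\}\\
&=\frac1n\sum_{i=1}^n\Leb\{y:i\text{ is an entry representing }[0,n]\}\\
&=\frac1n\,\Leb\{y:\sigma_y(0)=0,\ \sigma_y(n)=1\}=\frac1n\,\Leb(\GG\setminus\Phi^n\GG).
\end{align*}
This is the equality in \eqref{eq:tail}. The inequality follows since $\PP(J>0)=\delta$, and $J$ is almost surely finite. When $J\geq1$, the bisection starts from a block of length $2^{J-1}$, so $\tau=1+J+(J-1)$. Finally, $\EE[J]\leq\delta+1$ and $\EE[J^2]\leq\delta+5$, which give the bounds on $\EE[\tau]$ and $\EE[\tau^2]$. The other moments follow from \eqref{eq:tail} by dominated convergence.

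\paragraph{The second marginal.}
Again with $n=2^j$, let $\mathcal H_j=\{y:\sigma_y(0)=\sigma_y(2n)\neq\sigma_y(n)\}$. For $y\in\mathcal H_j$, one half of $[0,2n]$ is represented by an entry $e(y)$ and the other by an exit $f(y)$.

If $I_{j+1}=[-i,2n-i]$, then $J=j+1$ if and only if $y=\Phi^{-i}z$ lies in $\mathcal H_j$ and $e(y)=i$. In that case the final value of $b$ is $f(y)-i$, so that $\Phi^bz=\Phi^{f(y)}y$. For measurable $g\geq0$, changing variables twice gives
\begin{align*}
\EE\big[g(\Phi^bz)\one\{J=j+1\}\big]&=\frac1{2n}\int_{\mathcal H_j}g\big(\Phi^{f(y)}y\big)\,\mathrm dy\\
&=\int_{\Phi\GG\setminus\GG}g(z')\,\frac1{2n}\sum_{i=1}^{2n}\one\big\{\Phi^{-i}z'\in\mathcal H_j,\ f(\Phi^{-i}z')=i\big\}\,\mathrm dz' .
\end{align*}
The factor multiplying $g(z')$ is the probability that the doubling loop, run on $1-\sigma_{z'}$, stops after exactly $j+1$ steps. These probabilities sum over $j$ to at most one. The law of $\Phi^bz$ on $\{J\geq1\}$ is therefore dominated by the Lebesgue measure on $\Phi\GG\setminus\GG$. Both measures have mass $\delta$, so they are equal.

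On $\{J=0\}$ we keep $z$, whose law on this event is the Lebesgue measure on $\GG\cap\Phi\GG$. Altogether, the final point is uniform on $\Phi\GG$, and its first component $Y$ has law $q$. Since $\PP(X=Y)\geq\PP(J=0)=1-\delta$, the coupling is maximal.\qed

\section{Proof of Proposition~\ref{prop:exit}}
\label{app:exit}
\paragraph{Part (i).}
We keep the notation of Appendix~\ref{app:orbit}. For $k\geq0$, let $\mathcal B_k=\{z\in\GG\setminus\Phi\GG:K(z)>k\}$. The sets $\Phi^k\mathcal B_k$ are contained in $\GG$ and are pairwise disjoint. Indeed, if $\Phi^kz=\Phi^{k'}z'$ with $z\in\mathcal B_k$, $z'\in\mathcal B_{k'}$ and $k<k'$, then $\Phi^{-1}z=\Phi^{k'-k-1}z'\in\GG$, contradicting $z\notin\Phi\GG$. Hence $\sum_{k\geq0}\PP(K>k)\leq1$, and by monotonicity
\begin{equation}
\label{eq:kac}
\PP(K>k)\leq\frac1{k+1}.
\end{equation}
Disjointness also shows that $z\mapsto\Phi^{K(z)}z$ is injective on $\GG\setminus\Phi\GG$, outside the null set where $K=\infty$. This map preserves measure and takes values in $\Phi\GG\setminus\GG$, which has the same measure $\delta$. As in Appendix~\ref{app:orbit}, $(X,Y)$ is therefore a maximal coupling. By the triangle inequality along the orbit,
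\[
\EE[\mathsf d(X,Y)]\leq\sum_{k\geq0}\int_{\Phi^k\mathcal B_k}\mathsf d(x,Tx)\,\mathrm dx\,\mathrm dv\leq\int_\GG\mathsf d(x,Tx)\,\mathrm dx\,\mathrm dv=\EE[\mathsf d(X,TX)].
\]
The claim for $T_W$ follows from Jensen's inequality.

\paragraph{Part (ii).}
The tail bound is \eqref{eq:kac} at $k=2^j-1$. To compute $K$, let $f_0(k)=\log w_k(X)-\log(Up(X))$, so that $\sigma(k)=\one\{f_0(k)>0\}$.

For both maps, the linear part is diagonalisable with positive eigenvalues, which we denote by $\lambda_i$. In an eigenbasis, the $i$-th coordinate of $T^kX$ is a linear combination of $1$ and $\lambda_i^k$, or of $1$ and $k$ if $\lambda_i=1$. Thus $f_0$ is a linear combination of the sequences
\[
1,\quad k,\quad k^2,\quad\lambda_i^k,\quad k\lambda_i^k,\quad(\lambda_i\lambda_j)^k .
\]
For $T_0$, \eqref{eq:iterates} shows that only $1$, $k$, $k^2$, $\lambda_i^k$ and $\lambda_i^{2k}$ occur. Consequently there are positive numbers $r_1,\ldots,r_R$, possibly repeated, such that the recursion
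\[
f_s(k)=f_{s-1}(k+1)-r_sf_{s-1}(k),\qquad s=1,\ldots,R,
\]
ends with $f_R=0$. We can take $R=2d+3$ for $T_0$, and $R=d(d+1)/2+2d+3$ for $T_W$. Each $f_s$ is a combination of the same $O(R)$ sequences. Its coefficients can be updated, and its values computed, in $O(R)$ operations.

Fix $n\geq2$. Suppose that $\{0,\ldots,n\}$ has been split into $t$ consecutive intervals, on each of which $f_s$ is either everywhere positive or everywhere non-positive. With $g(k)=r_s^{-k}f_{s-1}(k)$, we have $f_s(k)=r_s^{k+1}(g(k+1)-g(k))$. So $g$ is monotone on each of these intervals extended by the next integer. On each extended interval, $\one\{f_{s-1}>0\}$ changes at most once, and bisection locates the change. This gives a splitting for $f_{s-1}$ into at most $t+1$ intervals.

Starting from the single interval for $f_R=0$, we find all changes of $\sigma$ on $\{0,\ldots,n\}$ with $O(R^2)$ bisections, hence with $O(R^3\log n)$ operations. Run this procedure for $n=2^{2^i}$, $i=0,1,\ldots$, until an exit is found. The last value of $n$ is at most $\max(2,K^2)$, and the costs form a geometric series. The total is $O(R^3(1+J'))$, which also covers the initial decompositions.

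\paragraph{Part (iii).}
If $m=0$ or $\Lambda=I$, \eqref{eq:iterates} shows that $\log w_k(X)$ is concave in $k$. The set $\{k:\sigma(k)=1\}$ is then an interval, so there is at most one exit. When $\sigma(-1)=0$, Algorithm~\ref{alg:orbit} finds an exit, which must therefore be $K$.\qed

\end{document}
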